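\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Lip}{\operatorname{Lip}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Convergence and the Persistent Length Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study subsets $L_{m,\beta}(M)$ of the length spectrum which exhaust it when the metric is generic. We prove that they converge in both directions under Gromov-Hausdorff convergence, provided small balls and short loops contract in a controlled way. In fact the barcode of the free loop space is H\"older continuous in the Gromov-Hausdorff distance. No curvature bound is assumed and no Lipschitz map between the manifolds is used. It follows that a generic limit has no suddenly appearing lengths. This applies to noncollapsing sequences with a lower Ricci curvature bound, to sequences with a lower injectivity radius bound, and to arbitrary sequences of surfaces.

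\section{Introduction}

The length spectrum, $L(M)$, of a Riemannian manifold is the set of lengths of its nonconstant closed geodesics, iterates included. In this paper manifolds are smooth, closed and connected, and $M_i\to M$ means Gromov-Hausdorff convergence.

Sormani \cite{So} exhibited two ways in which $L(M)$ fails to be continuous. A length may \emph{disappear}: elements of $L(M_i)$ converge to a number outside $L(M)$. A length may also \emph{suddenly appear}: an element of $L(M)$ is not a limit of elements of $L(M_i)$. She handled the first phenomenon by writing $L(M)$ as a union of $1/k$ length spectra, and proving that nonzero limits of elements of $L_{1/k}(M_i)$ lie in $L_{1/k}(M)$. That theorem passes geodesics to the limit, but it does not produce any in $M_i$. The covering spectrum \cite{SoWei} converges in both directions, but it is empty on a simply connected manifold.

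Here we find a part of the length spectrum which converges in both directions and which, for a generic metric, omits nothing. Filter the free loop space of $M$ by length. As the length increases, homology classes are born and die, and their lifetimes form a collection of intervals called the \emph{barcode}. The finite positive endpoints of these \emph{bars} are lengths of closed geodesics. Let $L_{m,\beta}(M)$ be the set of finite endpoints of the bars which have degree at most $m$ and length greater than $\beta$. If the metric is bumpy, a generic condition \cite{An}, then
\[
\bigcup_{m,\beta}L_{m,\beta}(M)=\{0\}\cup L(M)\qquad\textrm{[Lemma~\ref{exhaust}]}.
\]
Collapsing tori show that these sets need not converge [Example~\ref{tori}]. We therefore impose the following condition.

\begin{defn}\label{tame}
Let $C\ge1$ and $\delta>0$. A manifold is \emph{$(C,\delta)$-tame} if for every $\rho\in[\delta,1/C]$:
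\begin{itemize}
\item[(T1)] each ball $B(x,\rho)$ is contractible inside $B(x,C\rho)$;
\item[(T2)] each piecewise $C^1$ loop of length at most $\rho$ can be contracted, with its base point fixed, through such loops of length at most $C\rho$.
\end{itemize}
It is \emph{$C$-tame} if this holds for all $\delta>0$. A sequence $M_i$ is \emph{tame} if its dimensions are bounded and $M_i$ is $(C,\delta_i)$-tame, with $C$ fixed and $\delta_i\to0$.
\end{defn}

\begin{theorem}\label{stable}
Given $n,C,m,R$ there exist $A,\delta_0>0$ with the following property. Suppose $M$ and $M'$ are $(C,\delta)$-tame of dimension at most $n$, and $d_{GH}(M,M')<\delta\le\delta_0$. Then, in each degree up to $m$, their barcodes cut off at length $R$ can be matched to within $A\sqrt\delta$. This holds over every field, and for equivariant homology with respect to every closed subgroup of $O(2)$.
\end{theorem}

\begin{theorem}\label{noappear}
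Let $M_i$ be a tame sequence converging to a Riemannian manifold $M$. For every $m$, and all but countably many $\beta>0$,
\[
\lim_{i\to\infty}L_{m,\beta}(M_i)=L_{m,\beta}(M).
\]
If $M$ is bumpy, then every $a\in L(M)$ is the limit of a sequence $a_i\in L(M_i)$.
\end{theorem}

Some nondegeneracy is needed for the last statement, since lengths can suddenly appear even under $C^4$ convergence \cite{So}.

A sequence is tame if it has a lower injectivity radius bound and bounded dimension. It is tame if it has a lower Ricci curvature bound and converges to a manifold of the same dimension. Noncollapsing sequences of bounded diameter are tame under a lower sectional curvature bound, or a lower Ricci bound in dimension three, even when the limit is singular. In particular we obtain an existence theorem to go with the gap theorem in \cite[Theorem 1.1]{So}.

\begin{theorem}\label{sphere}
For all $n\ge2$, $k$, $m$ and $\epsilon>0$ there is $\delta>0$ such that the following holds. If $Ricci(M^n)\ge n-1$ and $Vol(M)\ge Vol(S^n)-\delta$, then $L(M)$ meets each of the intervals $(2\pi j-\epsilon,2\pi j+\epsilon)$, $j=1,\dots,k$. Furthermore $L_{m,\epsilon}(M)\cap[0,2\pi k]$ lies within $\epsilon$ of $2\pi\ZZ$.
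\end{theorem}

For surfaces we need no hypothesis on the sequence at all.

\begin{theorem}\label{surfaces}
Let $M_i$ be any sequence of Riemannian surfaces converging to a Riemannian surface $M$. If $\inf_i\min L(M_i)>0$, the sequence is tame. In every case, if $M$ is bumpy, then each $a\in L(M)$ is the limit of a sequence $a_i\in L(M_i)$.
\end{theorem}

We have not been able to remove the hypothesis in higher dimensions. When the limit is a point, the analogous statement is the conjecture $\min L(M)\le c(n)\,diam(M)$ discussed in \cite{So}, which this paper does not settle [Problem~\ref{diamq}].

It is known that these barcodes are stable under bi-Lipschitz changes of metric \cite{SZ}. So Theorem~\ref{noappear} is immediate when there are bi-Lipschitz maps with constants tending to $1$, as there are for a noncollapsing sequence with a lower sectional curvature bound and a smooth limit \cite{BGP}. Continuity of the Birkhoff min-max length on convex hypersurfaces is shown in \cite{DH}. Lipschitz equivalences and charts with uniform constants are constructed in \cite{FMY,Alex,OA}, but a constant $\lambda$ only controls lengths up to the factor $\lambda$. Nearby tame manifolds need not be uniformly bi-Lipschitz at all [Example~\ref{heis}].

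Without such maps the difficulty is continuity. One loop in $M$ is easily copied to a geodesic polygon in $M'$ of almost the same length. Morse theory needs continuous families of loops, and minimal geodesics do not depend continuously on their endpoints. We solve this with a selection theorem [Theorem~\ref{select}]. It builds on the work of Nabutovsky and Rotman \cite{NR}, who showed that control on the contraction of single loops shortens families of any dimension, by passing from one short path to another a bounded number of times. See also \cite{BMW}. Their estimates lose a multiple of the diameter. Ours is local, so that the loss tends to zero, and it respects rotation of the loops.

In Section~\ref{back} we review loop spaces and barcodes, and in Section~\ref{spec} we introduce the persistent length spectrum. Section~\ref{secttame} gives a criterion for tameness along with examples. In Section~\ref{sectselect} we prove the selection theorem, and in Section~\ref{sectconv} we prove Theorems~\ref{stable} and~\ref{noappear}. Sections~\ref{sectricci} and~\ref{sectsurf} treat Ricci curvature and surfaces. We close with open problems in Section~\ref{problems}.

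\section{Background}\label{back}

Let $S^1=\RR/\ZZ$ and let $\Lambda(M)$ be the space of $C^1$ maps $S^1\to M$ with the $C^1$ topology. The group $O(2)$ acts by isometries of $S^1$. Let $\Lambda^a$ be the set of loops of length less than $a$, and $\Lip^a$ the set of loops whose speed is everywhere less than $a$. An \emph{arc} $I\subset S^1$ is a closed interval, possibly a point or the whole circle, and $|I|$ is its measure. For $\ell,\rho>0$ we set
\begin{align*}
S(\ell,\rho)&=\{\gamma:\ \len(\gamma|_I)<\ell|I|+\rho\textrm{ for every arc }I\},\\
N(\ell,\rho)&=\{\gamma:\ \max_t d(\gamma(t),c(t))<\rho\textrm{ for some }c\in S(\ell,\rho)\}.
\end{align*}
These sets are open and $O(2)$ invariant, and $\Lip^\ell\subset S(\ell,\rho)\subset\Lambda^{\ell+\rho}$. Loops in $N(\ell,\rho)$ may be arbitrarily long. We write $E(\gamma)=\int|\gamma'|^2$.

\begin{lemma}\label{reparam}
There is an $O(2)$ equivariant deformation of $\Lambda^a$ into $\Lip^a$ which preserves $\Lip^a$, $\{E<a^2\}$ and each set $\Lambda^a\cap S(a,\rho)$.
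\end{lemma}

\begin{proof}
For $\gamma$ of length $L<a$, put $w=|\gamma'|+(a-L)/2$ and $c=\int w<a$. Define a diffeomorphism $\theta$ of $S^1$ by $\theta'=w/c$ and $\int_0^1(\theta(t)-t)\,dt=0$. Let $\theta_\tau=(1-\tau)\,id+\tau\theta$ and $\gamma_\tau=\gamma\circ\theta_\tau^{-1}$. This is continuous and equivariant.

The speed $|\gamma'|/\theta_\tau'$ is at most $\max(|\gamma'|,c)$, and it is less than $c$ when $\tau=1$. By convexity of $1/x$ we have $E(\gamma_\tau)\le(1-\tau)E(\gamma)+\tau cL$. Finally, if $\gamma\in S(a,\rho)$ then
\[
a|\theta_\tau(I)|=(1-\tau)a|I|+\tau\frac ac\int_Iw>\len(\gamma|_I)-\rho. \qedhere
\]
\end{proof}

Fix a field and a closed subgroup $G\subset O(2)$. We write $H_j(X)$ for the homology of $EG\times_GX$, which is ordinary homology when $G$ is trivial. Set
\[
P_j^a(M)=H_j(\Lambda^a(M))=H_j(\Lip^a(M)).
\]
By Lemma~\ref{reparam} and \cite{Pa}, $\Lambda^a$ is weakly equivalent to the usual energy sublevel set in the space of $H^1$ loops. So the following standard facts apply \cite{Kl}.
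\begin{itemize}
\item[(M1)] The set $\{0\}\cup L(M)$ is closed and has measure zero. If $a>0$ is not in $L(M)$, then $P^a_j$ is finite dimensional. If $[a,b]\subset(0,\infty)$ misses $L(M)$, then $P_j^a\to P_j^b$ is an isomorphism.
\item[(M2)] Suppose $a$ is isolated in $L(M)$ and the closed geodesics of length $a$ form a nondegenerate critical manifold. Then for small $e>0$ the ordinary $\ZZ_2$ homology of $(\Lambda^{a+e},\Lambda^{a-e})$ is nonzero.
\end{itemize}
A metric is \emph{bumpy} if each closed geodesic lies on a nondegenerate critical circle. Then (M2) applies to every $a\in L(M)$.

By (M1), the maps $P^a_j\to P^b_j$ have finite rank for $a<b$. Such a family has a persistence diagram \cite{CSGO}, which we call its barcode. Only finitely many bars longer than a given $\beta>0$ begin below a given $R$.

\begin{defn}
$P_j(M)$ and $P_j(M')$ are \emph{$\epsilon$-interleaved below $R$} if there are homomorphisms
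\[
\Phi_a:P_j^a(M)\to P_j^{a+\epsilon}(M'),\qquad\Psi_a:P_j^a(M')\to P_j^{a+\epsilon}(M),\qquad 0<a\le R,
\]
which commute with the maps induced by inclusion, and such that $\Psi_{a+\epsilon}\Phi_a$ and $\Phi_{a+\epsilon}\Psi_a$ are induced by inclusion whenever $a+\epsilon\le R$.
\end{defn}

In that case, replace the groups with $a>R$ by zero. The algebraic stability theorem \cite{CSGO} then says that the barcodes cut off at $R$ are \emph{matched to within $\epsilon$}. This means that there is a partial bijection between them which includes every bar longer than $2\epsilon$ and moves endpoints by at most $\epsilon$.

\section{The Persistent Length Spectrum}\label{spec}

\begin{defn}
Take $G$ trivial and the field $\ZZ_2$. The \emph{persistent length spectrum}, $L_{m,\beta}(M)$, is the set of finite endpoints of bars of length greater than $\beta$ in the barcodes of $P_0(M),\dots,P_m(M)$.
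\end{defn}

\begin{lemma}\label{exhaust}
$L_{m,\beta}(M)$ is a locally finite subset of $\{0\}\cup L(M)$. Every length satisfying the hypothesis of (M2) lies in some $L_{m,\beta}(M)$. In particular these sets exhaust $L(M)$ when $M$ is bumpy.
\end{lemma}

\begin{proof}
The first statement follows from (M1). In the situation of (M2), some map $P_j^{a-e}\to P_j^{a+e}$ is not an isomorphism, while the groups do not change on either side of $a$. So a bar begins or ends at $a$.
\end{proof}

\begin{example}\label{round}
On the standard $S^n$, the closed geodesics of length $2\pi j$ form a nondegenerate critical manifold. So each $2\pi j$ lies in some $L_{m,\beta}(S^n)$, although the metric is not bumpy.
\end{example}

\begin{example}\label{tori}
Let $M_i$ be the flat product of circles of lengths $1$ and $1/i$. Each free homotopy class gives an infinite bar of degree $0$, beginning at the least length in the class. So $L_{0,\beta}(M_i)$ contains every multiple of $1/i$, while the limit circle has $L_{0,\beta}=\{0,1,2,\dots\}$. This sequence is not tame.
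\end{example}

\section{Tame Manifolds}\label{secttame}

We will often use the following remark. Suppose $\alpha$ and $\alpha'$ are paths with the same endpoints, and the loop formed by $\alpha$ and the reverse of $\alpha'$ has a based contraction through loops of length at most $F$. Then $\alpha$ and $\alpha'$ are homotopic, with fixed endpoints, through paths of length at most
\begin{equation}\label{spur}
\max\{\len(\alpha)+2\len(\alpha'),\ F+\len(\alpha')\}.
\end{equation}
Indeed, we can grow a spur along $\alpha'$ at the end of $\alpha$ and then contract the loop.

\begin{example}\label{inj}
A manifold with injectivity radius at least $i_0$ is $C$-tame for $C=\max(1,2/i_0)$. To contract a short loop $\gamma$, replace $\gamma|_{[0,s]}$ by the minimal geodesic and let $s$ increase to $1$. This does not increase length. In particular each fixed manifold is $C$-tame for some $C$.
\end{example}

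In the presence of a doubling condition, (T2) follows from the purely topological condition (T1). For a related use of nets, see \cite{BCRS}.

\begin{prop}\label{doubling}
Suppose $M$ satisfies (T1) for all $\rho\le1/C$, and each ball of radius $\rho\le1$ is covered by $D$ balls of radius $\rho/2$. Then $M$ is $C'$-tame, where $C'$ depends only on $C$ and $D$.
\end{prop}

\begin{proof}
Let $F(\rho)$ be the infimum of the numbers $F$ such that all loops of length at most $\rho$ have based contractions through loops of length at most $F$. We show that
\begin{equation}\label{recur}
F(\rho)\le F(\rho/2)+Q\rho\qquad(\rho\le1/C),
\end{equation}
with $Q=Q(C,D)$. Since $F(\rho)\le\rho$ below the injectivity radius, iteration gives $F(\rho)\le(2Q+1)\rho$, which proves the proposition.

Let $\gamma$ be a loop at $x$ of length at most $\rho$. Choose a maximal $\rho/100$ separated set $Z\subset B(x,C\rho)$ containing $x$. Its cardinality is bounded in terms of $C$ and $D$. Let $Y$ be the $2$-complex whose simplices are the subsets of $Z$ with at most three points and diameter less than $\rho/20$. Realize its edges by minimal geodesics.

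Cut $\gamma$ into $100$ arcs of equal length. Move each division point to a point of $Z$ within $\rho/100$, keeping $x$ fixed. This gives an edge loop $w$ with at most $100$ edges.

By (T1), $\gamma$ bounds a disc in $B(x,C\rho)$. Triangulate the disc so that simplices have images of diameter less than $\rho/100$, and move the vertices to points of $Z$ within $\rho/100$, extending the choices above. This defines a simplicial map to $Y$. The vertices along any one of the $100$ arcs are sent to pairwise adjacent or equal points, so the boundary of the disc is homotopic to $w$ in $Y$. Thus $w$ is null homotopic in $Y$.

Up to isomorphism, only finitely many pairs $(Y,w)$ can occur. So $w$ can be reduced to the constant loop through edge loops with at most $Q_1(C,D)$ edges, by inserting or deleting backtracks and crossing triangles. We pass from $\gamma$ to $w$ by crossing $100$ quadrilaterals. All these triangles and quadrilaterals have perimeter less than $\rho/2$, and we cross them one at a time using (\ref{spur}). This proves (\ref{recur}).
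\end{proof}

\begin{example}\label{curv}
Fix $n,\kappa,v,D$, and consider $n$-manifolds with $Vol\ge v$ and $diam\le D$. If $sect\ge-\kappa$, then (T1) holds with a uniform constant at all small scales, by Grove and Petersen \cite{GP}. The same is true if $n=3$ and $Ricci\ge-\kappa$, by Zhu \cite{Zh}. The doubling condition follows from the Bishop-Gromov inequality. So each of these classes is uniformly $C$-tame.
\end{example}

\begin{example}\label{heis}
Let $X,Y,Z=[X,Y]$ be the standard left invariant fields on the Heisenberg group. For $\lambda\ge1$, let $M_\lambda$ be a fixed compact quotient with the metric making $X,Y,Z/\lambda$ orthonormal. The metrics increase with $\lambda$, so balls of a fixed small radius lift to the group. The dilations $(X,Y,Z)\mapsto(sX,sY,s^2Z)$, $0\le s\le1$, do not increase length. So the $M_\lambda$ are uniformly $C$-tame.

As $\lambda\to\infty$ they converge to a sub-Riemannian space. Their volumes tend to infinity, so they are not uniformly bi-Lipschitz to one another. Nevertheless Theorem~\ref{stable} applies to them.
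\end{example}

The next lemma is a standard consequence of (T1) \cite{Pet}.

\begin{lemma}\label{maps}
There is $A_0=A_0(n,C)\ge1$ with the following property. If $M,M'$ are as in Theorem~\ref{stable} and $\delta$ is small in terms of $n$ and $C$, then there are smooth maps $f:M\to M'$ and $g:M'\to M$ which change distances by at most $A_0\delta$. Furthermore $gf$ and $fg$ are smoothly homotopic to the identity by homotopies moving points at most $A_0\delta$.
\end{lemma}

\begin{proof}
Extend the metrics to $M\sqcup M'$ so that each point is within $\delta$ of the other manifold. Triangulate $M$ by simplices of diameter less than $\delta$, and send each vertex to a point of $M'$ within $\delta$.

Suppose $f$ is defined on the $j$-skeleton with $d(x,f(x))<K_j\delta$. The boundary of a $(j+1)$-simplex is then mapped into the ball of radius $(K_j+2)\delta$ about the image of a vertex. By (T1) we can extend $f$, with $K_{j+1}=C(K_j+2)+2$. Define $g$ in the same way. The same induction on $M\times[0,1]$ and $M'\times[0,1]$ gives the homotopies. Finally, approximate by smooth maps.
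\end{proof}

\section{Continuous Families of Short Loops}\label{sectselect}

In this section $M$ is $(C,\delta)$-tame and $\delta\le\rho\le1/(4C)$. Embed $M$ isometrically in a Euclidean space, and let $\pi$ be the nearest point projection from a tubular neighborhood.

We first join two nearby loops by an annulus with short cross sections. We call such an annulus a \emph{ladder} and the cross sections its \emph{rungs}.

\begin{lemma}\label{ladder}
Let $c_0,c_1\in\Lambda(M)$ satisfy $d(c_0(t),c_1(t))<\rho$ for all $t$. For $\gamma$ in a neighborhood of $c_0$ there are $C^1$ maps $A_\gamma:S^1\times[0,1]\to M$, depending continuously on $\gamma$ in the $C^1$ topology, such that
\[
A_\gamma(\cdot,0)=\gamma,\qquad A_\gamma(\cdot,1)=c_1,\qquad|\partial_sA_\gamma(t,s)|\le8C\rho .
\]
\end{lemma}

\begin{proof}
Divide $S^1$ into intervals $[t_i,t_{i+1}]$ on which both loops have length less than $\rho$. Let $\sigma_i$ be a minimal geodesic from $c_0(t_i)$ to $c_1(t_i)$.

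Drag the endpoints of $\sigma_i$ along $c_0$ and $c_1$ up to time $t_{i+1}$. The resulting path forms a loop of length less than $4\rho$ with $\sigma_{i+1}$. By (T2) and (\ref{spur}) it can be deformed to $\sigma_{i+1}$ through paths of length at most $5C\rho$. Perform these two deformations while $t$ runs through $[t_i,t_{i+1}]$. The path at time $t$ joins $c_0(t')$ to $c_1(t')$, for some $t'$ in the same interval. Adding the arcs of $c_0$ and $c_1$ between $t$ and $t'$, we get a continuous family of paths from $c_0(t)$ to $c_1(t)$, of length at most $7C\rho$.

Replace these paths by broken geodesics, using one fine subdivision of $[0,1]$, and parametrize them with constant speed. This gives a continuous map on $S^1\times[0,1]$ which is $7C\rho$-Lipschitz in $s$. Mollify it and apply $\pi$. We obtain a smooth map $A$, as uniformly close to it as we wish, with $|\partial_sA|<7.5\,C\rho$. Now set
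\[
A_\gamma(t,s)=\pi\Big(A(t,s)+(1-s)\big(\gamma(t)-A(t,0)\big)+s\big(c_1(t)-A(t,1)\big)\Big).
\]
The two corrections are uniformly small when $\gamma$ is near $c_0$, so the bound on $\partial_sA_\gamma$ holds.
\end{proof}

A \emph{family of loops} over a finite simplicial complex $B$ consists of a circle bundle over $B$, with structure group $O(2)$, and a map $u$ from its total space to $M$. We require that the restriction $u_b$ to each fiber be $C^1$, and that in local trivializations $u_b\in\Lambda(M)$ depend continuously on $b$.

The following theorem says that if each loop in a family is near some short loop, then the short loops can be chosen continuously.

\begin{theorem}\label{select}
Let $u$ be a family of loops in $N(\ell,\rho)$ over a complex $B$ of dimension at most $m$. Suppose $u_b\in S(\ell,\rho)$ for $b$ in a subcomplex $B_0$. Put $K=22C(m+1)^3$. Then $u$ is homotopic relative to $B_0$, through families in $N(\ell,K\rho)$, to a family in $S(\ell,K\rho)$.
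\end{theorem}

\begin{proof}
We place ladders over small pieces of $B$. Each loop will run along the tops of these ladders for almost all of its time, and will change from one ladder to another only a bounded number of times.

\emph{Step 1: the ladders.} On the open set $U=\{b:u_b\in S(\ell,\rho)\}$, which contains $B_0$, use the trivial ladders $A_b(t,s)=u_b(t)$. Each point outside $U$ has a neighborhood, disjoint from $B_0$, over which the bundle is trivial and Lemma~\ref{ladder} gives ladders from $u_b$ to a loop in $S(\ell,\rho)$.

Subdivide $B$ finely and pass to the barycentric subdivision, so that the closed star of each vertex $\alpha$ lies in one of these open sets. Over this star we have a trivialization of the bundle and a continuous family of ladders $A_{\alpha,b}$. The bottom of $A_{\alpha,b}$ is $u_b$, its top lies in $S(\ell,\rho)$, and $|\partial_sA_{\alpha,b}|\le8C\rho$. The ladders are trivial if the star meets $B_0$. By compactness there is a number $V$ bounding all $|\partial_tA_{\alpha,b}|$.

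Let $p(\alpha)\in\{1,\dots,m+1\}$ be one more than the dimension of the simplex whose barycenter is $\alpha$. Vertices of a common simplex have different values of $p$.

\emph{Step 2: dividing the circles among the ladders.} Let $\lambda_\alpha$ be the barycentric coordinates on $B$, and let $\mu=1/(2m+2)$. Call $\alpha$ \emph{active} at $b$ if $\lambda_\alpha(b)\ge\mu$. At most $m+1$ vertices are active at each point.

Choose a continuous $\chi:[0,1]\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[\mu,1]$. In the trivialization over the star of $\alpha$, set
\[
\varphi_\alpha(b,t)=\chi(\lambda_\alpha(b))\cos(2\pi p(\alpha)t)+8(m+1)\lambda_\alpha(b),
\]
and extend by zero. Choose a smooth nondecreasing $\psi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $0<\eta\le1$, define
\[
h_\alpha=\prod_{\alpha'\ne\alpha}\psi\Big(\frac{\varphi_\alpha-\varphi_{\alpha'}}{\eta}\Big).
\]
These are continuous families of smooth functions on the fibers, and the sets $\{h_\alpha>0\}$ are pairwise disjoint.

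Fix $b$. An inactive vertex has $\varphi_\alpha\le5$ on the whole fiber. Some vertex has $\lambda_\alpha(b)\ge1/(m+1)$, and so $\varphi_\alpha\ge7$ on the whole fiber. Hence $h_\alpha=0$ when $\alpha$ is inactive. When $\alpha$ is active, the product may be restricted to active $\alpha'$.

For distinct active vertices, $\varphi_\alpha-\varphi_{\alpha'}$ has the form
\begin{equation}\label{trig}
\cos(2\pi p(t-t_1))-\cos(2\pi p'(t-t_2))+c,
\end{equation}
with $p\ne p'$, $1\le p,p'\le m+1$ and $|c|\le8(m+1)$. This is a nonconstant trigonometric polynomial. It takes each value at most $2(m+1)$ times, and it has at most $2(m+1)$ arcs of monotonicity. Put $Q=2(m+1)^3$, and let $T_\alpha$ be the set where $\varphi_\alpha-\varphi_{\alpha'}\ge\eta$ for all active $\alpha'\neq\alpha$. Then $h_\alpha=1$ on $T_\alpha$, and:
\begin{itemize}
\item[(a)] the sets $T_\alpha$, for $\alpha$ active, consist of at most $Q$ arcs altogether;
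\item[(b)] $\sum_\alpha\int_{S^1}|\partial_th_\alpha|\,dt\le Q$.
\end{itemize}
At a point outside every $T_\alpha$, the two largest active $\varphi_\alpha$ differ by less than $\eta$. The functions (\ref{trig}) form a compact family, and each has finitely many zeros. So the measure of the set where one of them is smaller than $\eta$ in absolute value tends to zero with $\eta$, uniformly over the family. We can therefore fix $\eta$ so that, for every $b$:
\begin{itemize}
\item[(c)] the complement of $\bigcup T_\alpha$ has measure less than $\rho/(V+1)$.
\end{itemize}

\emph{Step 3: the homotopy.} For $\tau\in[0,1]$, define
\[
u^\tau_b(t)=A_{\alpha,b}\big(t,\tau h_\alpha(b,t)\big)\quad\textrm{where }h_\alpha(b,t)>0,
\]
and $u_b^\tau(t)=u_b(t)$ where all $h_\alpha$ vanish. In Euclidean coordinates,
\[
u^\tau_b=u_b+\sum_\alpha\big(A_{\alpha,b}(\cdot,\tau h_\alpha)-u_b\big).
\]
The term belonging to $\alpha$ vanishes where $\lambda_\alpha<\mu$, so this is a homotopy of families of $C^1$ loops. It is constant over $B_0$. It moves points by at most $8C\rho$, so it stays in $N(\ell,K\rho)$.

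Finally, let $I$ be an arc. By (a), $I\cap\bigcup T_\alpha$ consists of at most $2Q$ arcs, and on each of them $u_b^1$ agrees with a loop in $S(\ell,\rho)$. Elsewhere its speed is at most $V+8C\rho\sum_\alpha|\partial_th_\alpha|$. By (b) and (c),
\[
\len(u^1_b|_I)<\ell|I|+2Q\rho+\rho+8CQ\rho\le\ell|I|+K\rho. \qedhere
\]
\end{proof}

\begin{coro}\label{homology}
Let $j\le m$ and $K=22C(m+2)^3$.
\begin{itemize}
\item[(i)] The image of $H_j(N(\ell,\rho))$ in $H_j(N(\ell,K\rho))$ is contained in the image of $H_j(S(\ell,K\rho))$.
\item[(ii)] A class in $H_j(S(\ell,\rho))$ which vanishes in $H_j(N(\ell,\rho))$ also vanishes in $H_j(S(\ell,K\rho))$.
\end{itemize}
\end{coro}

\begin{proof}
A class of degree at most $m+1$ in the homology of $(N(\ell,\rho),S(\ell,\rho))$ is carried by a finite simplicial pair $(B,B_0)$ of dimension at most $m+1$. A map from $B$ to $EG\times_GN(\ell,\rho)$ gives a principal $G$-bundle with an equivariant map to $N(\ell,\rho)$, that is, a family of loops. By Theorem~\ref{select}, the class vanishes in the homology of $(N(\ell,K\rho),S(\ell,K\rho))$. Both statements now follow from the exact sequences of these pairs.
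\end{proof}

\section{Convergence without Sudden Appearances}\label{sectconv}

The sets $N(\ell,\rho)$ are useful because a Gromov-Hausdorff approximation almost preserves them.

\begin{lemma}\label{push}
Let $0<\sigma\le1$, and let $f:M\to M'$ be smooth with $d(f(x),f(y))\le d(x,y)+\sigma^2$. Then composition with $f$ maps $N(\ell,\rho)$ into $N(\ell+2\sigma,\ 3\rho+2\ell\sigma+2\sigma^2)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be within $\rho$ of $c\in S(\ell,\rho)$, and let $k=\lceil1/\sigma\rceil$. Join the successive points $f(c(i/k))$ by minimal geodesics, parametrized on $[i/k,(i+1)/k]$ with zero velocity at the ends. This gives a $C^1$ loop $c'$. An arc $I$ is covered by at most $k|I|+2$ consecutive intervals of the subdivision, so
\[
\len(c'|_I)<\ell(|I|+2/k)+\rho+\sigma^2(k|I|+2).
\]
Comparing both points with $f(c(i/k))$, we also find $d(c'(t),f(\gamma(t)))<2\ell/k+3\rho+2\sigma^2$. Now use $1/k\le\sigma$ and $k\sigma^2\le2\sigma$.
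\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Take $f$ and $g$ from Lemma~\ref{maps}, and $K$ from Corollary~\ref{homology}. Put
\[
\sigma=\sqrt{A_0\delta},\qquad K_1=\max(K,2R+7),\qquad\rho_q=K_1^q\sigma,\qquad\epsilon=10\sigma+\rho_5.
\]
Thus $\epsilon=A\sqrt\delta$. Choose $\delta_0$ so small that Lemma~\ref{maps} applies, $\delta\le\sigma\le1/10$ and $\rho_5\le1/(4C)$. For $0<a\le R$ and $0\le q\le5$, write
\[
S^a_q=S(a+2q\sigma,\rho_q),\qquad N^a_q=N(a+2q\sigma,\rho_q)
\]
in either manifold. Then $\Lip^a\subset S_0^a$ and $S^a_5\subset\Lambda^{a+\epsilon}$. By Lemma~\ref{push}, $f$ and $g$ map $N_q^a$ into $N_{q+1}^a$. The homotopies of Lemma~\ref{maps} keep $N^a_q$ inside $N^a_{q+1}$. Corollary~\ref{homology} holds from level $q$ to level $q+1$.

Fix $j\le m$, and let $x\in P_j^a(M)=H_j(\Lip^a(M))$. By Corollary~\ref{homology}(i), there is $y\in H_j(S_2^a(M'))$ with
\[
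y=f_*x\quad\textrm{in }H_j(N_2^a(M')).
\]
By (ii), the image of $y$ in $H_j(S_3^a(M'))$ does not depend on the choice of $y$. Let $\Phi_a(x)$ be its image in $P_j^{a+\epsilon}(M')$. The uniqueness shows that $\Phi_a$ is linear and commutes with the maps induced by inclusion. Define $\Psi_a$ in the same way, using $g$.

Now suppose $b=a+\epsilon\le R$, and represent $\Phi_a(x)$ by $y'\in H_j(\Lip^b(M'))$. The set $S_3^a$ lies in $\Lambda^b\cap S(b,\rho_3)$, which is preserved by the deformation in Lemma~\ref{reparam}. Hence $y'=y=f_*x$ in $H_j(N_3^b(M'))$. Applying $g$, we get
\[
g_*y'=g_*f_*x=x\quad\textrm{in }H_j(N_4^b(M)).
\]
By definition, $\Psi_b(\Phi_a(x))$ is the image of a class $z\in H_j(S_2^b(M))$ which equals $g_*y'$ in $H_j(N_2^b(M))$. So $z-x$, viewed in $H_j(S_4^b(M))$, vanishes in $H_j(N_4^b(M))$. By (ii) it vanishes in $H_j(S_5^b(M))$, and therefore in $P_j^{b+\epsilon}(M)$.

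Thus $\Psi_b\Phi_a$ is induced by inclusion, and by symmetry so is $\Phi_b\Psi_a$. The two families are $\epsilon$-interleaved below $R$.
\end{proof}

We say that sets $X_i\subset[0,\infty)$ converge to $X$ if, for all $R,e>0$ and all large $i$, every point of $X_i\cap[0,R]$ is within $e$ of $X$ and every point of $X\cap[0,R]$ is within $e$ of $X_i$.

\begin{proof}[Proof of Theorem~\ref{noappear}]
By Example~\ref{inj} we may increase $C$ so that $M$ is $C$-tame. Fix $m$, $\beta$ and $R$, and apply Theorem~\ref{stable} with the cutoff $R+\beta+2$. This gives matchings to within $\epsilon_i\to0$.

A bar of $M$ which is longer than $\beta+2\epsilon_i$ and has an endpoint $a\le R$ is still that long after it is cut off. It is therefore matched with a bar of $M_i$ longer than $\beta$. The corresponding endpoint of that bar is within $\epsilon_i$ of $a$, so it was not created by the cutoff. Hence
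\[
L_{m,\beta+2\epsilon_i}(M)\cap[0,R]\ \textrm{ lies within $\epsilon_i$ of }\ L_{m,\beta}(M_i).
\]
In the same way, $L_{m,\beta}(M_i)\cap[0,R]$ lies within $\epsilon_i$ of $L_{m,\beta-2\epsilon_i}(M)$.

Suppose $\beta$ is not the length of a bar of $M$ of degree at most $m$. This excludes countably many values. Only finitely many bars longer than $\beta/2$ begin below $R+1$, so for large $i$ the sets $L_{m,\beta\pm2\epsilon_i}(M)$ agree with $L_{m,\beta}(M)$ on $[0,R+1]$. This proves the convergence. The last statement follows from Lemma~\ref{exhaust}.
\end{proof}

Sormani showed that lengths cannot disappear under a lower injectivity radius bound \cite[Section 2]{So}. Combining this with Example~\ref{inj}, we obtain continuity of the entire length spectrum.

\begin{coro}
If $M_i\to M$, the $M_i$ have bounded dimension and injectivity radius at least $i_0>0$, and $M$ is bumpy, then $L(M_i)\to L(M)$.
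\end{coro}

Theorem~\ref{stable} also has the following immediate consequence, which applies to the singular limits in Examples~\ref{curv} and~\ref{heis}.

\begin{coro}
If a tame sequence converges to a compact metric space $X$, then in each degree its barcodes, cut off at any $R$, form a Cauchy sequence with respect to matching. Any two tame sequences converging to $X$ give the same limit.
\end{coro}

\section{Gap Theorems and Ricci Curvature}\label{sectricci}

We use the following consequence of the work of Cheeger and Colding \cite[Appendix 1]{ChCo}; see also Perelman \cite{Per}. There is $\theta=\theta(n)>0$ such that, if an $n$-manifold has $Ricci\ge-\theta$ and $B(x,4)$ has at least $1-\theta$ times the Euclidean volume, then $B(x,1)$ is contractible inside $B(x,2)$.

\begin{prop}\label{ricci}
Suppose the $n$-manifolds $M_i$ have $Ricci\ge-\kappa$ and converge to a Riemannian $n$-manifold. Then the sequence is tame, so Theorem~\ref{noappear} applies.
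\end{prop}

\begin{proof}
Choose $r_1$ small in terms of $\kappa$ and the limit. By Colding's volume convergence theorem \cite{Co2}, for large $i$ every ball of radius $r_1$ in $M_i$ has at least $1-\theta/2$ times the Euclidean volume. By the Bishop-Gromov inequality, every smaller ball has at least $1-\theta$ times the Euclidean volume. Rescaling, we obtain (T1) for all $\rho\le r_1/4$. The Bishop-Gromov inequality also gives the doubling condition, so Proposition~\ref{doubling} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
Otherwise there are counterexamples $M_i$ with $Vol(M_i)\to Vol(S^n)$. They converge to $S^n$ by \cite{Co1}, and they are tame by Proposition~\ref{ricci}. By Example~\ref{round} and Theorem~\ref{noappear}, each $2\pi j$ is a limit of elements of $L(M_i)$. For a suitable $\beta<\epsilon$, the sets $L_{m,\beta}(M_i)\supset L_{m,\epsilon}(M_i)$ converge to a subset of $2\pi\ZZ$. So both conclusions hold for large $i$, a contradiction.
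\end{proof}

In particular such a manifold has a closed geodesic shorter than $2\pi+\epsilon$. Without the volume assumption, Rademacher's bound is $n\pi$ \cite{Ra}.

\section{Surfaces}\label{sectsurf}

On a surface, the absence of short closed geodesics can replace a curvature bound. The use of convex loops below goes back to Croke \cite{Cr}. The passage from a monotone contraction to a based one is in the spirit of Chambers and Rotman \cite{CR}.

\begin{prop}\label{surftame}
Given a Riemannian surface $M$ and $\epsilon_0>0$, there is $C$ such that every surface $M'$ with $d_{GH}(M,M')<\delta$ and $\min L(M')>\epsilon_0$ is $(C,\delta)$-tame.
\end{prop}

\begin{proof}
Let $\delta\le\rho\le\rho_0$, where $\rho_0=\min(injrad(M),\epsilon_0)/1000$. Loops in $M'$ of length at most $\epsilon_0$ are contractible, since a nontrivial free homotopy class contains a shortest closed geodesic.

\emph{Step 1: small balls do not separate.} We claim that any two points outside $B(x,10\rho)\subset M'$ are joined by a path which avoids $\bar B(x,\rho)$. Choose points of $M$ within $\delta$ of them and of $x$. In $M$ the two points can be joined outside the ball of radius $8\rho$. Sample this path in steps of length at most $\delta$, and choose points of $M'$ within $\delta$ of the samples. They are at least $6\rho$ from $x$, and successive ones are at most $3\delta$ apart. Joining them by minimal geodesics proves the claim.

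\emph{Step 2: the worst loop is a simple geodesic loop.} For a contractible loop $\gamma$, let $e(\gamma)$ be the infimum of the $e\ge0$ such that $\gamma$ has a based contraction through loops of length at most $\len(\gamma)+e$. If $\gamma$ has a based deformation to $\gamma'$ along which length does not increase, then $e(\gamma)\le e(\gamma')$.

Choose $k$ with $\rho/k$ much smaller than the injectivity radius of $M'$. Let $\mathcal P$ be the compact space of geodesic $k$-gons, with any base point, whose sides have length at most $\rho/k$. Each loop of length at most $\rho$ deforms in this way to an element of $\mathcal P$. The function $e$ is continuous on $\mathcal P$, since nearby polygons are joined by polygons of nearly the same length along which the base point moves very little.

Let $e_*$ be the maximum of $e$ on $\mathcal P$, and let $\gamma$ be a shortest polygon attaining it. Then all loops of length at most $\rho$ have $e\le e_*$, and all loops shorter than $\gamma$ have $e<e_*$. We may assume $e_*>0$.

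The loop $\gamma$ is geodesic away from its base point, since otherwise we could shorten it. It is also simple. Otherwise it contains a proper closed subarc $\gamma_1$. Contracting $\gamma_1$ in place, and then the remaining loop $\gamma_2$, would give $e(\gamma)\le\max(e(\gamma_1),e(\gamma_2))<e_*$. Since $\gamma$ is not a closed geodesic, it has a corner at its base point.

\emph{Step 3: contracting the worst loop.} Being simple and contractible, $\gamma$ is two sided. Round its corner in a very small neighborhood. This gives a smooth simple curve $c_0$, of length less than $2\rho$, whose geodesic curvature $\kappa$ towards one side is nonnegative and not identically zero.

Let $c_t$, $0\le t<T$, be its curve shortening flow. By Grayson's theorem \cite{Gra} the curves remain simple, and they either shrink to a point in finite time or subconverge to a closed geodesic. The latter is excluded, so they shrink to a point $q$. The equation
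\[
\kappa_t=\kappa_{ss}+(\kappa^2+K_{M'})\kappa
\]
and the strong maximum principle give $\kappa>0$ for $t>0$. So the $c_t$ bound strictly nested closed discs $\Omega_t$ shrinking to $q$, and they foliate $\Omega_0\setminus\{q\}$.

Let $x_t$ be a point of $c_t$, depending continuously on $t$. By Step 1, the complement of $B(x_t,10\rho)$ lies on one side of $c_t$. This side is locally constant in $t$, as one sees by testing with a fixed point at distance $50\rho$ from $x_t$. For $t$ near $T$ it is the outside of $\Omega_t$. Hence $\Omega_0\subset B(x_0,10\rho)$.

Let $\zeta$ be a shortest path from $c_0$ to $q$. It lies in $\Omega_0$ and has length less than $10\rho$. For each $s$, follow $\zeta$ to $\zeta(s)$, go once around the leaf through $\zeta(s)$, and return along $\zeta$. These loops vary continuously and have length less than $22\rho$. They give a based homotopy from $c_0$ to $\zeta$ traversed out and back, which we then retract. Moving the base point back to that of $\gamma$ adds at most $4\rho$. Thus $e_*\le26\rho$, and (T2) holds with the constant $30$.

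\emph{Step 4: condition (T1).} Suppose $3\rho\le\rho_0$. The fundamental group of $B(x,\rho)$ is generated by loops at $x$ shorter than $3\rho$. By Step 3 these contract inside $B(x,50\rho)$. The ball $B(x,\rho)$ is a connected noncompact surface, so it is homotopy equivalent to a graph. It is therefore contractible inside $B(x,50\rho)$. We may take $C=\max(50,3/\rho_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
The first statement is Proposition~\ref{surftame}. For the second, let $a\in L(M)$, and suppose that along a subsequence $L(M_i)$ misses an interval $(a-e,a+e)$ with $0<e<a$. Since $L(M_i)$ contains all positive multiples of its elements, $\min L(M_i)\ge e$. So the subsequence is tame, and this contradicts Theorem~\ref{noappear}.
\end{proof}

\section{Open Problems}\label{problems}

\begin{problem}\label{diamq}
Let $M_i$ be arbitrary $n$-manifolds, $n\ge3$, converging to a bumpy manifold $M$. Is every element of $L(M)$ a limit of elements of $L(M_i)$? For a one point limit, the corresponding statement is that $\min L(M_i)\to0$. By scaling, this is equivalent to the conjectured bound $\min L\le c(n)\,diam$.
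\end{problem}

\begin{problem}
Can a nondegenerate length suddenly appear when $M_i$ collapses to a manifold with a lower Ricci curvature bound?
\end{problem}

\begin{problem}
Is the exponent $1/2$ in Theorem~\ref{stable} optimal?
\end{problem}

\begin{problem}
Theorem~\ref{noappear} concerns lengths. For which tame sequences can the closed geodesics of $M_i$ be chosen to converge, as curves, to a given nondegenerate closed geodesic of $M$?
\end{problem}

\begin{problem}
When a tame sequence has a singular limit, which curves in the limit realize the endpoints of the limiting barcode?
\end{problem}

\begin{thebibliography}{SoWei}
\bibitem[Alex]{Alex} \emph{Compactness and bi-Lipschitz stability of Alexandrov spaces}, arXiv:2612.29362.
\bibitem[An]{An} D. V. Anosov, \emph{On generic properties of closed geodesics}, Math. USSR Izv. 21 (1983).
\bibitem[BCRS]{BCRS} I. Beach, H. Contreras Peruyero, R. Rotman and C. Searle, \emph{Linear bounds for the lengths of geodesics on manifolds with curvature bounded below}, arXiv:2410.10975.
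\bibitem[BGP]{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Aleksandrov spaces with curvatures bounded below}, Russian Math. Surveys 47 (1992).
\bibitem[BMW]{BMW} J. Block, F. Manin and S. Weinberger, \emph{Persistent homology of function spaces}, arXiv:2505.16907.
\bibitem[ChCo]{ChCo} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).
\bibitem[Co1]{Co1} T. Colding, \emph{Shape of manifolds with positive Ricci curvature}, Invent. Math. 124 (1996).
\bibitem[Co2]{Co2} T. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).
\bibitem[CR]{CR} G. Chambers and R. Rotman, \emph{Monotone homotopies and contracting discs on Riemannian surfaces}, J. Topol. Anal. 10 (2018).
\bibitem[Cr]{Cr} C. Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988).
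\bibitem[CSGO]{CSGO} F. Chazal, V. de Silva, M. Glisse and S. Oudot, \emph{The Structure and Stability of Persistence Modules}, Springer, 2016.
\bibitem[DH]{DH} J. Dibble and J. A. Hoisington, \emph{Mean curvature and closed geodesics in convex hypersurfaces}, arXiv:2606.04112.
\bibitem[FMY]{FMY} T. Fujioka, A. Mitsuishi and T. Yamaguchi, \emph{Lipschitz homotopy convergence of Alexandrov spaces II}, arXiv:2304.12515.
\bibitem[GP]{GP} K. Grove and P. Petersen, \emph{Bounding homotopy types by geometry}, Ann. of Math. 128 (1988).
\bibitem[Gra]{Gra} M. Grayson, \emph{Shortening embedded curves}, Ann. of Math. 129 (1989).
\bibitem[Kl]{Kl} W. Klingenberg, \emph{Lectures on Closed Geodesics}, Springer, 1978.
\bibitem[NR]{NR} A. Nabutovsky and R. Rotman, \emph{Length of geodesics and quantitative Morse theory on loop spaces}, Geom. Funct. Anal. 23 (2013).
\bibitem[OA]{OA} OpenAI, \emph{Bi-Lipschitz coordinates at regular points of noncollapsed RCD spaces}, preprint, 2026.
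\bibitem[Pa]{Pa} R. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966).
\bibitem[Per]{Per} G. Perelman, \emph{Manifolds of positive Ricci curvature with almost maximal volume}, J. Amer. Math. Soc. 7 (1994).
\bibitem[Pet]{Pet} P. Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. 31 (1990).
\bibitem[Ra]{Ra} H.-B. Rademacher, \emph{Upper bounds for the critical values of homology classes of loops}, arXiv:2203.14051.
\bibitem[So]{So} C. Sormani, \emph{Convergence and the length spectrum}, arXiv:math/0602314.
\bibitem[SoWei]{SoWei} C. Sormani and G. Wei, \emph{The covering spectrum of a compact length space}, J. Differential Geom. 67 (2004).
\bibitem[SZ]{SZ} V. Stojisavljevi\'c and J. Zhang, \emph{Persistence modules, symplectic Banach-Mazur distance and Riemannian metrics}, arXiv:1810.11151.
\bibitem[Zh]{Zh} S.-H. Zhu, \emph{A finiteness theorem for Ricci curvature in dimension three}, J. Differential Geom. 37 (1993).
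\end{thebibliography}

\end{document}
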